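\documentclass[twocolumn,pre]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\Ord}{\mathrm{O}}
\newcommand{\OP}{\mathrm{O}_P}
\newcommand{\e}{\mathrm{e}}
\newcommand{\half}{\tfrac12}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defn}{\textit}

\begin{document}

\title{Independent paths and the onset of robust connectivity in random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two nodes joined by $k$ independent paths stay connected when any $k-1$ others fail, and maximal sets of nodes joined pairwise in this way are called $k$-components. Newman and Ghoshal gave a formula for the size of the giant $k$-component of an infinite random network, according to which all of these giants appear at the percolation threshold. Here we prove a finite-size version of the formula, with an error bound, that makes no assumption on the moments of the degrees, allows $k$ to grow, and remains valid as the threshold is approached. It rests on a stronger result: outside an exceptional set, whose size we bound, the number of independent paths between two nodes of the 2-core is exactly the smaller of their degrees in that core. We find that in a network of $n$ nodes the transitions need not coincide. For light-tailed degrees and $k\ge4$ the first $k$-component appears at a distance of order $n^{-1/k}$ above the threshold, far outside the critical window, and its size has an explicit limit law. For power-law degrees with exponent between 3 and~4, all $k\ge3$ share a single critical exponent.
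\end{abstract}
\maketitle

A network that has lost some of its vertices may still be connected and yet be only one failure away from falling apart. A natural measure of the remaining margin of safety is the number of independent paths between its vertices. Newman and Ghoshal~\cite{NG08} calculated the fraction of a large random network that is held together by $k$ such paths. They concluded that this fraction becomes nonzero at the ordinary percolation threshold for every~$k$, and that it grows as the $k$th power of the distance from the threshold. For $k=2$, the exponents and finite-size scaling of scale-free networks were later obtained by Kim, Lee, and Kahng~\cite{KLK13}, and Yang, Laubenbacher, and Min~\cite{YLM26} have treated directed networks.

These calculations depend on the idea that different branches leaving a vertex can be continued into paths that never meet. This is assumed in~\cite{YLM26}, and is supported in~\cite{NG08} by an estimate based on the logarithmic diameter of random graphs. Near the threshold, however, paths are long, and in a network with hubs they are drawn toward the same few vertices. The existing rigorous results address somewhat different questions. Wormald~\cite{Wormald81} and {\L}uczak~\cite{Luczak92} found the connectivity of random graphs whose degrees are at least three and are respectively bounded or at most a small power of~$n$. Addario-Berry, Reed, and Yuan~\cite{ARY26} allow arbitrary degrees, but for connection by a single path. The size of the 2-core is known away from the threshold~\cite{JL07,Janson09a,BZ23}. Close to the threshold we know the size of the ordinary giant component when the degrees have bounded variance~\cite{HJL19}, and the structure of the core in the Erd\H{o}s--R\'enyi graph~\cite{Luczak91,DKLP11}. In this paper we determine the number of independent paths itself, by an argument that covers heavy tails and the approach to the threshold at the same time.

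Paths between two distinct vertices $i$ and $j$ are \defn{independent} if they meet only at their ends, parallel edges being counted as different paths. We write $\kappa(i,j)$ for the largest number of such paths. By Menger's theorem this is also the least number of edges and other vertices whose deletion separates $i$ from~$j$. A \defn{$k$-component} is a maximal set of two or more vertices with $\kappa\ge k$ for every pair, and $L_k$ will denote the size of the largest one, or zero if there is none.

Our networks are drawn from the configuration model. Vertex $i=1,\ldots,n$ has $d_i$ half-edges, and the $2m=\sum_i d_i$ half-edges are paired uniformly at random. Each vertex then survives independently with its own probability~$r_i$, and the others are removed. This includes both random failure and attacks based on degree. With
\begin{equation}
\psi(p) = {1\over p}\sum_{i:\,d_i\ge2} r_i d_i\bigl[1-(1-p)^{d_i-1}\bigr],
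\end{equation}
let $\rho$ be the largest solution of $\psi(\rho)=2m$ in $(0,1]$, or zero if there is no solution. This is the quantity $1-u$ of~\cite{NG08}, and the formula given there for the fraction of vertices in the giant $k$-component can be written
\begin{equation}
S_k = {1\over n}\sum_i r_i\Pr[\Bin(d_i,\rho)\ge k],
\label{eq:sk}
\end{equation}
where $\Bin$ denotes a binomial variable. We always evaluate it on the actual degree sequence, unless we say otherwise.

The accuracy of this formula is controlled by a single number. Let $f(x)=x\,\one\{x\ge3\}$, let $\av{\cdot}$ denote expectation, and let $\Delta$ be the largest $d_i$ with $r_i>0$. We define
\begin{align}
g(p) &= \sum_i r_i\av{f(\Bin(d_i,p))} \nonumber\\
     &= \sum_i r_i d_i\,p\Pr[\Bin(d_i-1,p)\ge2],
\label{eq:g}\\
K &= g(\rho), \qquad \omega = {K\over1+\rho\Delta}.
\end{align}
As we will see, $K$ estimates the number of half-edges at the branch points that remain when dangling trees are pruned from the network. Thus $\omega$ is large when there are many branch points and none of them dominates.

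In what follows the $d_i$, the $r_i$, and $k$ may depend on $n$ in any way. We write $X=\OP(a)$ if $\limsup_n\Pr[|X|>xa]\to0$ as $x\to\infty$, and $C$ stands for an absolute constant that may change from line to line. Our main result is the following. \emph{Suppose that $k\ge2$ and $k^2/\omega\to0$. Then the network can be constructed jointly with a sum $N_k$ of independent indicator variables, whose means are the terms of the sum in Eq.~\eqref{eq:sk}, so that}
\begin{equation}
L_k = N_k\one\{N_k\ge2\} + \OP\biggl({k\over\sqrt\omega}\,nS_k\biggr).
\label{eq:main}
\end{equation}
\emph{All other $k$-components together contain only $\OP(k^2nS_k/\omega)$ further vertices.} Since $N_k$ has mean $nS_k$ and variance at most~$nS_k$, it follows when $S_k>0$ that
\begin{equation}
{L_k\over nS_k} = 1+\OP\biggl({k\over\sqrt\omega}+{1\over\sqrt{nS_k}}\biggr).
\label{eq:relative}
\end{equation}
The error here is a relative one, so the result is informative even when the $k$-component fills a vanishing fraction of the network.

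The condition on $\omega$ cannot simply be dropped. Take $n-1$ vertices of degree two and one hub of degree $2(n-1)$, with no failures. Then $\rho=1$, $S_2=1$, and $\omega\to1$. Every bicomponent is a single cycle, however, and each step along a cycle reaches the hub with probability at least~$\half$, so that $L_2/n\to0$ in probability.

We begin the proof with the structure of the \defn{core}, the largest subgraph of the surviving network in which all degrees are at least two. Let $D_i$ be the degree of $i$ in the core, with $D_i=0$ outside it. Given the $D_i$, the core is itself a configuration model, a standard fact that will be evident from the pruning process described later. Replacing each chain of degree-two vertices by one edge and discarding isolated cycles gives the \defn{kernel}, which by symmetry is again a configuration model, now with all degrees at least three. We call $\sum_{i\in I}f(D_i)$ the \defn{volume} of a set $I$ of vertices and put
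\begin{equation}
M=\sum_i f(D_i), \qquad Q=\sum_i f(D_i)^2.
\end{equation}
For the moment we fix the $D_i$, assuming only that $M>0$.

Let us say that a vertex of the core is \defn{$k$-anchored} if, whenever fewer than $k$ other vertices are deleted, its component still has volume greater than $M/2$. (The idea of locating a well-connected region by the side of each small cut on which it lies comes from the tangles of Robertson and Seymour~\cite{RS91}.) The property continues to hold if some of the deleted objects are edges, since deleting an edge does no more harm than deleting an end of it other than the vertex in question. Two components cannot both hold more than half the volume, so by Menger's theorem any two $k$-anchored vertices have $\kappa\ge k$.

Our first result is that, \emph{for every choice of core degrees, every core vertex~$v$, and $2\le k\le D_v$,}
\begin{equation}
\Pr[v\text{ is not $k$-anchored}] \le C\eta, \qquad \eta={k^2Q\over M^2}.
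\label{eq:anchor}
\end{equation}
The ratio $Q/M^2$ is the chance that two random half-edges of the kernel belong to the same vertex. So the bound charges all possible bottlenecks together no more than the simplest one, in which two of $k$ edges leaving $v$ end at a common neighbor.

To prove Eq.~\eqref{eq:anchor} we work first in the kernel, where it is enough to take $k\ge3$. We may also assume $D_v\le k+2$. Otherwise we split $v$ into two vertices of degrees $k$ and $D_v-k$, which lowers~$Q$, and note that $v$ is $k$-anchored if the first of the two is. Finally, we may assume that $\eta$ is smaller than any convenient constant. Since $Q\ge3M$ and $Q\ge D_i^2$, we have
\begin{equation}
{k^2\over M}\le{\eta\over3}, \qquad D_i\le{M\sqrt\eta\over k},
\label{eq:small}
\end{equation}
and in particular any $k$ vertices have volume at most $M\sqrt\eta$. Suppose that deleting a set $R$ of fewer than $k$ vertices leaves $v$ in a component of volume $\alpha M$ with $\alpha\le\half$. We treat separately the cases $\alpha>\alpha_0$ and $\alpha\le\alpha_0$, where $\alpha_0=1/(4c^2)$ and $c=48\e$.

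The first case yields to the usual counting argument for expansion~\cite{Bollobas88,BKW14}. There are at most $M/3$ vertices, so for $0<z\le1$ the number of sets of volume $a=\alpha M$ is at most $z^{-a}(1+z^3)^{M/3}$. For $z^3=\alpha/(1-\alpha)$ this equals $\e^{Mh(\alpha)/3}$, where $h(\alpha)=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)$. The probability that exactly $l$ edges leave a given set of volume $a$ is
\begin{equation}
2^l\binom{M/2}{l}\binom{M/2-l}{(a-l)/2}\bigg/\binom{M}{a},
\end{equation}
as one sees by fixing the pairing and choosing the $a$ half-edges at random. Every edge leaving our component ends in~$R$, so $l\le M\sqrt\eta$. For such $l$ Stirling's formula bounds the probability by $\exp(-M[\half h(\alpha)-\mathrm{o}(1)])$, where the error tends to zero with~$\eta$, uniformly for $\alpha_0\le\alpha\le\half$. Summing over the sets and over~$l$, we find that this case has probability at most $M^2\e^{-Mh(\alpha_0)/7}\le C/M\le C\eta$.

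For the second case we first reveal the partners of $k$ fixed half-edges of~$v$. These belong to distinct vertices $v_1,\ldots,v_k$, all different from~$v$, except with probability at most
\begin{equation}
{k(k+2)\over M-1}+\binom{k}{2}{Q\over(M-1)(M-3)}\le C\eta.
\end{equation}
Each partner is uniformly distributed, so the variable $Y=(k/M)\sum_j D_{v_j}$ has $\av{Y}\le2\eta$. We condition on these $k$ edges and suppose that the $v_j$ are indeed distinct from each other and from~$v$.

Let $U$ be the set of $v_j$ that are not in~$R$, and let $b=|U|$. Then $b\ge1$, and $R$ contains at most $b-1$ vertices other than the~$v_j$. Call the vertices of $U$ \defn{open}, and call $v$ and the remaining $v_j$ \defn{closed}. We now repeatedly take the first unpaired half-edge at an open vertex, in some fixed order, and reveal its partner, until no such half-edge is left. There are four types of step. The partner may lie (1)~at a new vertex outside~$R$, which becomes open, (2)~at a new vertex in~$R$, which becomes closed, (3)~at a closed vertex, or (4)~at an open vertex.

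Let $n_1,\ldots,n_4$ be the numbers of steps of each type and put $w=n_3+2n_4$. The search uses $2n_1+n_2+w$ half-edges at open vertices, and it has to exhaust at least $2b+3n_1$ of them. Since $n_2\le b-1$, this gives
\begin{equation}
w\ge b+n_1+1\ge2.
\end{equation}
Hence the search has fewer than $2w$ steps and uses at most $3w$ half-edges at open vertices. Also $w\le\alpha_0M$, because every open vertex lies in the component of~$v$.

The point of this description is that once $U$ and the sequence of types are specified, the search can be run without knowing~$R$. We can therefore sum over these specifications instead of over all the possible sets~$R$. For given $w$ there are at most $16^w$ sequences of types and, as $b<w$, at most $(\e\lambda)^w$ sets~$U$, where $\lambda=\max(1,k/w)$.

Fix one specification obeying the inequalities above. At each step the partner is uniform among at least $M/2$ half-edges. There are never more than $k$ closed vertices, of which at most $b$ are not among the~$v_j$, and the specification can be completed only if the open vertices never hold more than $3w$ unpaired half-edges. By Eq.~\eqref{eq:small}, the conditional probabilities of the steps of types 3 and~4 are then at most
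\begin{equation}
\pi_3=2\min\biggl(\sqrt\eta,{Y+w\sqrt\eta\over k}\biggr), \qquad \pi_4={6w\over M}.
\end{equation}
The specification is thus realized with probability at most $\pi_3^{n_3}\pi_4^{n_4}\le\pi_3^w+\pi_4^{w/2}$. Now $\lambda\pi_3\le2(Y+\sqrt\eta)$ and $\lambda^2\pi_4\le\max(\eta,6w/M)$, so the conditional probability of the second case is at most
\begin{equation}
\sum_{2\le w\le\alpha_0M}\Bigl\{2\bigl[c(Y+\sqrt\eta)\bigr]^w+\bigl(c^2w/M\bigr)^{w/2}\Bigr\}.
\end{equation}
The second term is at most $2^{2-w}c^2w/M$ by the choice of~$\alpha_0$, and it sums to at most $C/M$. The first forms a geometric series. Since no probability exceeds one, we obtain the bound $C\min[1,(Y+\sqrt\eta)^2]+C/M\le C(Y+\eta)$. Averaging over $Y$ proves Eq.~\eqref{eq:anchor} in the kernel.

It remains to restore the vertices of degree two. Deleting one of them destroys at most one kernel edge, so a vertex that is $k$-anchored in the kernel is also $k$-anchored in the core. If $D_v=2$, then suppressing all the other degree-two vertices leaves a uniform pairing of $M+2$ half-edges. Thus $v$ lies on an isolated cycle with probability $1/(M+1)$, and otherwise on a uniformly chosen kernel edge. This edge is a loop with probability at most $Q/[M(M-1)]$, and each of its ends fails to be 2-anchored with probability at most $CQ/M^2$. If the ends are distinct and 2-anchored then so is~$v$, since no single deletion cuts it off from both. This completes the proof of Eq.~\eqref{eq:anchor}.

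Two or more independent paths between the same vertices form a subgraph with minimum degree two, and so they lie in the core. Hence $\kappa(i,j)\le\min(D_i,D_j)$ whenever $\kappa(i,j)\ge2$. Call a core vertex $i$ \defn{exceptional} if it is not $D_i$-anchored. We have shown that \emph{for all pairs of distinct, nonexceptional core vertices}
\begin{equation}
\kappa(i,j)=\min(D_i,D_j),
\label{eq:kappa}
\end{equation}
\emph{and that, given the core degrees, vertex $i$ is exceptional with probability at most $CD_i^2Q/M^2$.} In particular the expected number of exceptional vertices in the whole kernel is at most $C(Q/M)^2$.

Our problem is now to find the core degrees, for which we need some elementary facts about binomial variables. By thinning the first $k$ successes one sees that
\begin{equation}
\Pr[\Bin(d,\theta p)\ge k]\ge\theta^k\Pr[\Bin(d,p)\ge k]
\label{eq:thin}
\end{equation}
for $0\le\theta\le1$. Thus $g(p)$ is nondecreasing while $g(p)/p^3$ is nonincreasing. Direct differentiation gives
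\begin{equation}
\psi'(p)=-g(p)/p^3.
\label{eq:psiprime}
\end{equation}
For fixed $k$ and $d\ge k$, the probability $\Pr[\Bin(d,p)\ge k]$ lies between two positive constant multiples of $\min(1,dp)^k$. Finally, for $B=\Bin(d,p)$,
\begin{equation}
\begin{split}
\av{f(B)^2}&\le(3+dp)\av{f(B)},\\
\operatorname{Var}f(B)&\le18\av{f(B)}.
\end{split}
\label{eq:moments}
\end{equation}
The first inequality holds because $\av{f(B)^2}/\av{f(B)}$ is the mean of $1+\Bin(d-1,p)$ conditioned on at least two successes, and the trials after the second success contribute at most~$dp$. It implies the second when $dp<4$. When $dp\ge4$ we use instead that $f$ has increments of at most three, so that $\operatorname{Var}f(B)\le9dp$, while $\av{f(B)}\ge dp-2\ge dp/2$.

We find the core by the pruning process of Janson and Luczak~\cite{JL07}, handling failed vertices as in~\cite{Janson09a}. Martingales were applied to this process in~\cite{JL08}. What we need in addition are estimates that stay uniform as $\rho\to0$ and as the degrees grow.

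Let $\xi_i$ be 1 if vertex $i$ survives and 0 otherwise, and give every half-edge an independent clock that rings after an exponential time of mean one. A half-edge that is still present is \defn{light} if its vertex has failed or if it is the last one at its vertex. At time zero we remove a light half-edge, chosen by any fixed rule. When the clock of a remaining half-edge next rings, we remove that half-edge, pair the two, and at once remove another light one. The process stops at the first time $\tau$ at which a light half-edge is needed and none exists, and the remaining half-edges are then paired uniformly. Because the clocks are memoryless this generates the configuration model, and the final uniform pairing is precisely the core.

Let $B_i(t)$ be the number of clocks at vertex $i$ that have not rung by time~$t$, and put $X_i(t)=\xi_iB_i(t)$. These processes are independent and are defined for all $t\ge0$, with $B_i(t)$ distributed as $\Bin(d_i,\e^{-t})$. A surviving vertex loses half-edges only by ringing until it is down to one, so
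\begin{equation}
D_i=X_i(\tau)\,\one\{X_i(\tau)\ge2\}.
\label{eq:di}
\end{equation}
We claim that $\tau$ is close to $t_0=\ln(1/\rho)$. More precisely, \emph{for $\omega\ge1$ and $0<\delta\le\half$,}
\begin{equation}
\Pr\bigl[|\tau-t_0|>\delta\bigr]\le{C\over\delta^2\omega}.
\label{eq:tau}
\end{equation}

To show this, let $Z(t)$ be the number of light half-edges present at time $t<\tau$, and set $Z(\tau)=-1$. Let $H(t)=\sum_if(X_i(t))$. A ring lowers $Z$ by two if the half-edge is light, lowers it by one if the half-edge is one of three or more at a surviving vertex, and otherwise leaves it unchanged. The first two events occur at rates $Z$ and~$H$. If we define
\begin{equation}
\Phi(t)=Z(0)-\int_0^t\e^{2s}H(s)\,\d s
\end{equation}
for all $t\ge0$, then $W(t)=\e^{2t}Z(t)-\Phi(t)$, frozen at time~$\tau$, is a martingale with mean zero and
\begin{equation}
\av{W(t)^2}=\Bigl\langle\int_0^{\min(t,\tau)}\e^{4s}\,[4Z(s)+H(s)]\,\d s\Bigr\rangle.
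\label{eq:qv}
\end{equation}
We have $\av{Z(0)}=2m-1-\psi(1)$ and $\av{H(s)}=g(\e^{-s})$, so Eq.~\eqref{eq:psiprime} gives
\begin{equation}
\av{\Phi(t)}=\psi(\rho)-\psi(\e^{-t})-1.
\label{eq:meanphi}
\end{equation}
Put $t_1=t_0+\half$. The monotonicity properties of $g$ imply that for $0\le s\le t_1$
\begin{equation}
g(\e^{-s})\le5K\rho^{-3}\e^{-3s}, \qquad \av{\Phi(s)}\le K\rho^{-3}\e^{-s}.
\label{eq:gbounds}
\end{equation}

Consider now the variance of $\Phi(t)$ for $t\le t_1$. We can write $\Phi(t)=2m-1-\sum_{i:\,d_i\ge2}\xi_iA_i$, where
\begin{equation}
A_i=d_i+\int_0^t\e^{2s}f(B_i(s))\,\d s.
\end{equation}
The variance is therefore the sum over $i$ of $r_i\operatorname{Var}A_i+r_i(1-r_i)\av{A_i}^2$. By Minkowski's inequality and Eqs.~\eqref{eq:moments} and~\eqref{eq:gbounds},
\begin{align}
\Bigl(\sum_ir_i\operatorname{Var}A_i\Bigr)^{1/2}
&\le\int_0^{t_1}\e^{2s}\sqrt{18g(\e^{-s})}\,\d s\nonumber\\
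&\le C\rho^{-2}\sqrt K.
\end{align}
For the other terms, note that $\av{A_i}=d_i[1-(1-p)^{d_i-1}]/p$ with $p=\e^{-t}\ge\rho/2$. This is at most $2\rho^{-2}x_i\min(1,x_i)$, where $x_i=\rho d_i$. By Eq.~\eqref{eq:g} the sum of $r_ix_i\min(1,x_i)^2$ over $d_i\ge3$ is at most~$CK$, so these vertices contribute at most $C\rho^{-4}(\rho\Delta)K$. The vertices with $d_i=2$ contribute at most $4(1-r_i)$ each, and hence at most $2[2m-\psi(1)]\le2K\rho^{-3}$ in total. The largest standard deviation $\sigma$ of $\Phi(t)$ for $t\le t_1$ thus satisfies
\begin{equation}
\rho^2\sigma\le C\sqrt{K(1+\rho\Delta)}=CK/\sqrt\omega.
\label{eq:sigma}
\end{equation}

Next let $\nu^2=\av{W(t_1)^2}$, which is finite. Before time $\tau$ we have $\e^{2s}Z=\Phi+W$, and so for $s\le t_1$
\begin{equation}
\av{\e^{2s}Z(s)\one\{s<\tau\}}\le K\rho^{-3}\e^{-s}+\sigma+\nu.
\end{equation}
Substituting this and Eq.~\eqref{eq:gbounds} into Eq.~\eqref{eq:qv}, we get $(\rho^2\nu)^2\le C(K+\rho^2\sigma+\rho^2\nu)$. Since $K\ge\omega\ge1$, it follows that
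\begin{equation}
\rho^2\nu\le C\sqrt K\le CK/\sqrt\omega.
\label{eq:nu}
\end{equation}

These fluctuations must be compared with the drift. In Eq.~\eqref{eq:psiprime} we use $g(p)/p^3\ge K/\rho^3$ for $p\le\rho$ and $g(p)\ge K$ for $p\ge\rho$. Then Eq.~\eqref{eq:meanphi} gives
\begin{equation}
\begin{split}
\av{\Phi(t_0+\delta)}&\le-1-\half\delta K\rho^{-2},\\
\av{\Phi(t_0-\delta)}&\ge-1+\half\delta K\rho^{-2},
\end{split}
\end{equation}
the second line being needed only if $\delta\le t_0$. If $\tau>t$ then $\Phi(t)+W(t)\ge0$. If $\tau\le t$ then, because $\Phi$ is nonincreasing, $\Phi(t)+W(t)\le-\e^{2\tau}\le-1$. So $|\tau-t_0|>\delta$ forces $\Phi+W$ to differ from its mean by at least $\half\delta K\rho^{-2}$ at one of the two times $t_0\pm\delta$. Chebyshev's inequality, with Eqs.~\eqref{eq:sigma} and~\eqref{eq:nu}, now proves Eq.~\eqref{eq:tau}.

We can now combine the two halves of the argument. Suppose that $k^2/\omega\to0$, so that $|\tau-t_0|\le\half$ with probability tending to one, and let negative times be read as zero. On this event $M\ge H(t_1)$. The variable $H(t_1)$ has mean at least $K/5$ and, by Eq.~\eqref{eq:moments}, variance at most $(3+\rho\Delta)K\le3K^2/\omega$. Hence $M\ge K/10$ with probability tending to one. On the same event $Q\le\sum_if(X_i(t_0-\half))^2$, whose mean is at most $5(3+2\rho\Delta)K$. Therefore
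\begin{equation}
Q/M=\OP(1+\rho\Delta), \qquad Q/M^2=\OP(1/\omega).
\label{eq:qm}
\end{equation}

Let $V_k$ be the number of vertices with $D_i\ge k$, and let $N_k$ be the number with $X_i(t_0)\ge k$. The latter is a sum of independent indicators of the kind promised. If $|\tau-t_0|\le\delta\le1/k$, then by Eq.~\eqref{eq:di} the difference $|V_k-N_k|$ is at most the number of vertices with $X_i(t_0-\delta)\ge k>X_i(t_0+\delta)$. By Eq.~\eqref{eq:thin} this number has mean at most $(\e^{k\delta}-\e^{-k\delta})nS_k\le3k\delta nS_k$. Taking $\delta$ to be a large multiple of $\omega^{-1/2}$ in Eq.~\eqref{eq:tau}, we find
\begin{equation}
V_k=N_k+\OP(knS_k/\sqrt\omega),
\label{eq:vk}
\end{equation}
and in particular $V_k=\OP(nS_k)$.

Let $E_k$ be the number of these $V_k$ vertices that are not $k$-anchored. Equations~\eqref{eq:anchor} and~\eqref{eq:qm} and Markov's inequality give $E_k=\OP(k^2nS_k/\omega)$. Every $k$-component lies among the $V_k$ vertices, and the $k$-anchored ones lie in a single $k$-component if there are at least two of them. If there are fewer than two, then either $V_k\le1$ or $V_k\le2E_k$. In all cases
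\begin{equation}
0\le V_k\one\{V_k\ge2\}-L_k\le2E_k.
\end{equation}
With Eq.~\eqref{eq:vk}, this proves both Eq.~\eqref{eq:main} and the bound on the remaining $k$-components. We also see that Eq.~\eqref{eq:kappa} is often nearly free of exceptions. If $\omega\to\infty$ and either $\rho\Delta=\Ord(1)$ or $\sum_id_i^2=\Ord(K)$, then $Q/M=\OP(1)$, and the number of exceptional vertices in the kernel is~$\OP(1)$.

So far we have allowed loops and multiple edges. Conditioning on their absence gives the uniformly random simple network with the same degrees. Janson~\cite{Janson09b} showed that this condition has probability bounded away from zero when $m\to\infty$ and $\sum_id_i^2=\Ord(m)$. In that case Eq.~\eqref{eq:relative} holds unchanged for simple networks.

The limiting formula holds for simple networks with infinite variance too. Suppose that the fraction of vertices of degree $j$ tends to~$p_j$, that $2m/n\to\sum_jjp_j<\infty$, and that $r_i=r(d_i)$ for a fixed function with $p_jr(j)>0$ for some $j\ge3$. Let $\bar\rho$ and $\bar S_k$ be the values of $\rho$ and $S_k$ for the distribution~$p_j$. Then \emph{$L_k/n\to\bar S_k$ in probability for each fixed $k\ge2$.}

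For the lower bound we may assume $\bar\rho>0$. Fix $0<p<\bar\rho$, so that $\lim\psi(p)/n>\lim2m/n$ by Eq.~\eqref{eq:psiprime}. Condition on the edges at vertices of degree greater than~$J$ and delete them, which cannot increase~$L_k$. What remains is a uniform simple network with bounded degrees, and the total degree has fallen by an arbitrarily small multiple of $n$ if $J$ is large. Lowering one degree by one changes $\psi(p)$ by at most~$2/p$, and it changes each sum $\sum_ir_i\Pr[\Bin(d_i,p)\ge l]$ by at most one. For large $J$ the reduced network therefore has $\rho\ge p$ and has $K$ of order~$n$, so Eq.~\eqref{eq:relative} applies to it. Letting $J\to\infty$ and then $p\to\bar\rho$ gives the lower bound.

For the upper bound we use the known fact that, under these assumptions, the neighborhood of a random vertex converges in distribution to a branching process whose root has offspring distribution $p_j$ and whose other members have the corresponding excess degree distribution~\cite{BR15,Hofstad24}. A vertex with $D_i\ge k$ has $k$ edges that each begin a nonbacktracking walk of any prescribed length through surviving vertices. In the branching process the probability of this decreases to $\bar S_k$ as the length grows. Hence $\limsup\av{L_k}/n\le\bar S_k$, which together with the lower bound gives convergence in probability.

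Let us return to the configuration model and ask what Eq.~\eqref{eq:main} says about the transition itself. Take uniform failures, $r_i=\phi$, and let $\mu_j=n^{-1}\sum_id_i(d_i-1)\cdots(d_i-j+1)$. The threshold is $\phi_c=\mu_1/\mu_2$, which we assume to be bounded above by a constant less than one, and we write $\phi=(1+\epsilon)\phi_c$.

Suppose first that, for some fixed $\ell\ge3$, the moments $\mu_1,\ldots,\mu_\ell$ have finite positive limits and $\mu_{\ell+1}$ is bounded. Let $\epsilon\to0$ with $n\epsilon^3\to\infty$. Then $\psi(p)/n=\phi[\mu_2-\half\mu_3p+\Ord(p^2)]$, so $\rho\sim2\mu_2\epsilon/\mu_3$, and Eq.~\eqref{eq:sk} gives
\begin{equation}
nS_k\sim n\phi_c{\mu_k\over k!}\biggl({2\mu_2\epsilon\over\mu_3}\biggr)^{k}, \qquad 2\le k\le\ell.
\label{eq:nearcrit}
\end{equation}
Since $K\ge3nS_3$ and $\Delta=\Ord(n^{1/4})$, the number $\omega$ is at least of order $\min(n\epsilon^3,n^{3/4}\epsilon^2)$, which diverges. Thus Eq.~\eqref{eq:nearcrit} gives the true size of the largest bicomponent and tricomponent all the way down to the critical window, where $\epsilon$ is of order~$n^{-1/3}$.

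For $4\le k\le\ell$ the behavior is different. Put $\epsilon=xn^{-1/k}$ with $x>0$ fixed. The error term in Eq.~\eqref{eq:main} then tends to zero. Each indicator in $N_k$ has mean at most $(\rho\Delta)^k$, which also tends to zero because $\Delta=\Ord(n^{1/(\ell+1)})$. Hence \emph{$L_k$ converges in distribution to $N\one\{N\ge2\}$, where $N$ is a Poisson variable with mean}
\begin{equation}
\Lambda=\lim_{n\to\infty}\phi_c{\mu_k\over k!}\biggl({2\mu_2x\over\mu_3}\biggr)^{k}.
\end{equation}
In particular, the probability that any two vertices at all are joined by $k$ independent paths tends to
\begin{equation}
1-(1+\Lambda)\e^{-\Lambda}.
\end{equation}
This probability is nondecreasing in~$\phi$, so it tends to zero whenever $\epsilon n^{1/k}\to0$. The transitions for $k=3,4,\ldots,\ell$ therefore take place one after another, at distances $n^{-1/3},n^{-1/4},\ldots,n^{-1/\ell}$ from the threshold. For the Erd\H{o}s--R\'enyi graph these scales are implicit in the descriptions of the core in~\cite{Luczak91,DKLP11}.

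Heavy tails can remove this separation. Let $d_i\asymp(n/i)^{1/(\gamma-1)}$ with $3<\gamma<4$, where $\asymp$ means equality up to constant factors, and fix $k\ge3$. Splitting the sums at $pd_i=1$ shows that $g(p)$ and $\sum_i\Pr[\Bin(d_i,p)\ge k]$ are both $\Ord(np^{\gamma-1})$ for all~$p$, and that both are of exactly this order when $1/\Delta\ll p\ll1$. By Eq.~\eqref{eq:psiprime}, $\rho$ solves $\int_0^\rho g(p)p^{-3}\,\d p=2m\epsilon$. Thus for $n^{-(\gamma-3)/(\gamma-1)}\ll\epsilon\ll1$ we have $\rho\asymp\epsilon^{1/(\gamma-3)}$, the exponent found in~\cite{CBH02}, and $\omega\asymp(\rho\Delta)^{\gamma-2}\to\infty$. Equation~\eqref{eq:relative} then shows that, with probability tending to one,
\begin{equation}
L_2\asymp n\epsilon^{2/(\gamma-3)}, \qquad
L_k\asymp n\epsilon^{(\gamma-1)/(\gamma-3)}.
\end{equation}
The first relation confirms the exponent of~\cite{KLK13}. The second has the same exponent for every $k\ge3$, and both hold down to the critical window for these degree sequences~\cite{DHLS20}.

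In summary, the number of independent paths between two vertices in the core of a random network can usually be read off from their core degrees alone. This gives the sizes of the $k$-components, with an error bound, whenever the core has many branch points and no dominant hub. It also shows that the single threshold of the infinite network can hide a sequence of well-separated transitions in a finite one. Our error bound does not cover the critical window itself, networks dominated by a few hubs, or simple networks with diverging variance, for which we have proved only the limiting formula.

\begin{thebibliography}{99}

\bibitem{NG08} M. E. J. Newman and G. Ghoshal, Bicomponents and the robustness of networks to failure. Phys. Rev. Lett. \textbf{100}, 138701 (2008).

\bibitem{KLK13} P. Kim, D.-S. Lee, and B. Kahng, Phase transition in the biconnectivity of scale-free networks. Phys. Rev. E \textbf{87}, 022804 (2013).

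\bibitem{YLM26} M. Yang, R. Laubenbacher, and B. Min, Giant strongly biconnected components of directed networks: a generating function approach. arXiv:2608.25562 (2026).

\bibitem{Wormald81} N. C. Wormald, The asymptotic connectivity of labelled regular graphs. J. Combin. Theory B \textbf{31}, 156 (1981).

\bibitem{Luczak92} T. {\L}uczak, Sparse random graphs with a given degree sequence. In \textit{Random Graphs}, Vol.~2 (Wiley, New York, 1992).

\bibitem{ARY26} L. Addario-Berry, B. Reed, and D. C. Yuan, What is the probability that a random graph with a given degree sequence is connected? arXiv:2604.25725 (2026).

\bibitem{JL07} S. Janson and M. J. Luczak, A simple solution to the $k$-core problem. Random Struct. Alg. \textbf{30}, 50 (2007).

\bibitem{Janson09a} S. Janson, On percolation in random graphs with given vertex degrees. Electron. J. Probab. \textbf{14}, 86 (2009).

\bibitem{BZ23} C. Borgs and G. Zhao, Locality via global ties: stability of the 2-core against misspecification. arXiv:2304.06170 (2023).

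\bibitem{HJL19} R. van der Hofstad, S. Janson, and M. Luczak, Component structure of the configuration model: barely supercritical case. Random Struct. Alg. \textbf{55}, 3 (2019).

\bibitem{Luczak91} T. {\L}uczak, Cycles in a random graph near the critical point. Random Struct. Alg. \textbf{2}, 421 (1991).

\bibitem{DKLP11} J. Ding, J. H. Kim, E. Lubetzky, and Y. Peres, Anatomy of a young giant component in the random graph. Random Struct. Alg. \textbf{39}, 139 (2011).

\bibitem{RS91} N. Robertson and P. D. Seymour, Graph minors. X. Obstructions to tree-decomposition. J. Combin. Theory B \textbf{52}, 153 (1991).

\bibitem{Bollobas88} B. Bollob\'as, The isoperimetric number of random regular graphs. European J. Combin. \textbf{9}, 241 (1988).

\bibitem{BKW14} I. Benjamini, G. Kozma, and N. Wormald, The mixing time of the giant component of a random graph. Random Struct. Alg. \textbf{45}, 383 (2014).

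\bibitem{JL08} S. Janson and M. J. Luczak, Asymptotic normality of the $k$-core in random graphs. Ann. Appl. Probab. \textbf{18}, 1085 (2008).

\bibitem{Janson09b} S. Janson, The probability that a random multigraph is simple. Combin. Probab. Comput. \textbf{18}, 205 (2009).

\bibitem{BR15} B. Bollob\'as and O. Riordan, An old approach to the giant component problem. J. Combin. Theory B \textbf{113}, 236 (2015).

\bibitem{Hofstad24} R. van der Hofstad, \textit{Random Graphs and Complex Networks}, Vol.~2, Chap.~4 (Cambridge University Press, 2024).

\bibitem{CBH02} R. Cohen, D. ben-Avraham, and S. Havlin, Percolation critical exponents in scale-free networks. Phys. Rev. E \textbf{66}, 036113 (2002).

\bibitem{DHLS20} S. Dhara, R. van der Hofstad, J. S. H. van Leeuwaarden, and S. Sen, Heavy-tailed configuration models at criticality. arXiv:1612.00650.

\end{thebibliography}

\end{document}
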